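\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[On Lipschitz regularity at infinity]
{On Lipschitz regularity at infinity of complex analytic sets: an elementary proof of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of J. E. Sampaio states that a pure dimensional entire complex analytic set which is bi-Lipschitz homeomorphic at infinity to a Euclidean space is an affine subspace. We give a short proof, in every dimension and codimension and with arbitrary singularities. The number of sheets of a generic linear projection is identified with the Brouwer degree of a mapping of a sphere, and a circle symmetry forces this degree to be $\pm1$. The proof does not appeal to the theorems of Stoll--Bishop and Prill, to semialgebraic geometry or to the inner distance.
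\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following notion, studied in \cite{FernandesS:2020} and \cite{Sampaio:2023}. All distances are Euclidean.

\begin{definition}
A set $Z\subset\C^n$ is {\bf Lipschitz regular at infinity} if there are an integer $k\geq1$, compact sets $K_1\subset\R^k$ and $K_2\subset\C^n$, and a bijection $\phi\colon\R^k\setminus K_1\to Z\setminus K_2$ which is {\bf bi-Lipschitz}: for some $\lambda\geq1$ and all $x,x'$,
$$
\lambda^{-1}\|x-x'\|\leq\|\phi(x)-\phi(x')\|\leq\lambda\|x-x'\|.
$$
\end{definition}

Graphs of globally defined Lipschitz mappings are the first examples. Moser \cite{Moser:1961} showed that such a graph is flat if it is a minimal hypersurface, and Lawson and Osserman \cite{LawsonO:1977} showed that minimality is not enough in higher codimension. Complex analytic sets are more rigid. A germ which is bi-Lipschitz homeomorphic to a Euclidean germ is smooth \cite{BirbrairFLS:2016,Sampaio:2016}. At infinity one has the following result, in which an {\bf entire complex analytic set} means a closed analytic subset of $\C^n$. It is due to Fernandes and Sampaio for algebraic sets \cite[Theorem 3.8]{FernandesS:2020} and to Sampaio in general \cite{Sampaio:2023}.

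\begin{customthm}{\ref*{main}}
Every entire complex analytic set $Z\subset\C^n$ of pure dimension $d$ which is Lipschitz regular at infinity is a complex affine subspace.
\end{customthm}

The proof in \cite{Sampaio:2023} has four stages.
\begin{enumerate}
\item[(a)] $Z$ is algebraic, by the volume criterion of Stoll and Bishop \cite{Stoll:1964,Bishop:1964}.
\item[(b)] Its tangent cone at infinity is unique and is a complex algebraic cone, by the projective closure and the Curve Selection Lemma.
\item[(c)] This cone is a topological manifold, and so it is linear by a theorem of Prill \cite{Prill:1967}.
\item[(d)] The projection of $Z$ onto the cone has one sheet, by a comparison of inner and outer distances away from the branch locus.
\end{enumerate}
The later treatments that we know aim at greater generality and use further tools. Sampaio and da Silva \cite{SampaioS:2023} replace (d) by a formula for the density at infinity, for definable sets whose tangent cone is assumed to be linear. Sampaio \cite{Sampaio:2024} uses moderately discontinuous homology to handle H\"older conditions on algebraic sets, and returns to (a) in the analytic case. This suggests a question.

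\begin{question}
Can Theorem \ref{main} be proved directly from the basic local theory of analytic sets?
\end{question}

We show that it can. Let $\psi$ be a limit of the mappings $x\mapsto\phi(tx)/t$ as $t\to+\infty$, let $\pi\colon\C^n\to\C^d$ be a generic linear mapping, and let $m$ be the absolute value of the Brouwer degree of $\pi\circ\psi$ on the unit sphere. The degree is stable under uniform limits, so $\pi$ has exactly $m$ sheets on each set of an exhaustion of $Z$. Cauchy's estimates then give polynomial equations of degree at most $m$ for $Z$, and their parts of degree $m$ define the image of $\psi$. This image is therefore invariant under the circle, and a short homotopy argument gives $m=1$.

In this way a single product formula does the work of (a) and (b), the direct argument of Lemma \ref{circle} replaces the appeal to Prill's theorem, and (d) disappears. From complex analysis we use only Proposition \ref{cover}, Riemann's extension theorem, Cauchy's estimates and the basic properties of the singular set.

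Several ingredients are borrowed. The rescaling of $\phi$ comes from \cite{Sampaio:2016,FernandesS:2020}. The products over fibres are the canonical defining functions of a branched covering \cite[\S4]{Chirka:1989}, and bounding their growth is the classical route to algebraicity (compare \cite{Bishop:1964,Rudin:1968}). Lemma \ref{circle} is a topological form of Prill's result that a complex cone with a highly connected link has degree one; see \cite{Sampaio:2024} for a cohomological version. We prove it by the standard cell-by-cell construction of equivariant mappings, familiar from Borsuk--Ulam theory \cite{Dold:1983}. What we believe to be new is the use of the one integer $m$ to obtain both algebraicity and linearity.

\section{Preliminaries}

We write $B_r$ for the open ball of radius $r$ about $0$ in $\C^d$, where $d\geq1$, and $S_r$ for its boundary. The $s$-dimensional Hausdorff measure is $\mathcal H^s$.

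\subsection{Analytic sets}

\begin{proposition}[{see \cite[\S3.7]{Chirka:1989}}]\label{cover}
Let $\pi\colon\C^n\to\C^d$ be a linear surjection and let $W$ be a non-empty analytic subset of $\pi^{-1}(B_r)$, of pure dimension $d$, such that $\pi\colon W\to B_r$ is proper. Then there is a nowhere dense analytic set $\sigma\subset B_r$ such that $W\setminus\pi^{-1}(\sigma)$ is smooth and dense in $W$, and $\pi\colon W\setminus\pi^{-1}(\sigma)\to B_r\setminus\sigma$ is a locally biholomorphic covering with finitely many sheets.
\end{proposition}

We then call $\pi\colon W\to B_r$ a {\bf branched covering} with that number of sheets.

If $Z$ has pure dimension $d$, its singular set ${\rm Sing}\,Z$ is closed, nowhere dense in $Z$, and a countable union of complex manifolds of dimension less than $d$ \cite[\S5]{Chirka:1989}. In particular, $\mathcal H^{2d-1}({\rm Sing}\,Z)=0$.

Recall also that a relatively closed set $E$ with $\mathcal H^{2d-1}(E)=0$ cannot disconnect a domain of $\R^{2d}$. Indeed, $E$ has empty interior, so it suffices to treat a ball. If $a,b\notin E$ lie in the ball, almost every ray from $a$ misses $E$, and so $a$ is joined outside $E$ to points arbitrarily close to $b$, hence to $b$.

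\subsection{Brouwer degree}\label{degree}

A continuous mapping $g$ from $S_r$, or from $\C^d\setminus\{0\}$, to $\C^d\setminus\{0\}$ acts on $H_{2d-1}\cong\mathbb Z$ as multiplication by an integer $\deg g$. This integer is invariant under homotopy and multiplicative under composition.

Suppose that $g\colon\overline B_r\to\C^d$ is continuous, that $\|y\|<\min_{S_r}\|g\|$, and that $g$ is a local homeomorphism at each point of $g^{-1}(y)$. Then $\deg(g|_{S_r})$ is the number of points of $g^{-1}(y)$ at which $g$ preserves the orientation, minus the number at which it reverses the orientation (see \cite[Chapter IV]{Dold:1972}).

\section{Circle symmetry and degree: A lemma of Prill type}

\begin{lemma}\label{circle}
Let $X\subset\C^n$ be invariant under multiplication by complex numbers of modulus one. Let $\psi\colon\C^d\setminus\{0\}\to X$ be a homeomorphism and let $\pi\colon\C^n\to\C^d$ be a complex linear mapping with no zero on $X$. Then $\deg(\pi\circ\psi)=\pm1$.
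\end{lemma}

\begin{proof}
Let $\Sigma_k$ be the unit sphere of $\C^k\times\{0\}\subset\C^d$. By induction on $k=0,\dots,d$, we construct a continuous mapping $f\colon\Sigma_k\to X$ and a homotopy $H\colon\Sigma_k\times[0,1]\to\C^d\setminus\{0\}$ from $\pi\circ f$ to the inclusion, such that
\begin{equation}\label{equivariant}
f(ux)=uf(x)\quad\mbox{and}\quad H(ux,s)=uH(x,s)\quad\mbox{whenever }|u|=1.
\end{equation}
There is nothing to do on $\Sigma_0=\emptyset$. Suppose that $f$ and $H$ are given on $\Sigma_k$, where $k<d$. The set $D=\{x\in\Sigma_{k+1};\ x_{k+1}\in[0,1]\}$ is a closed $2k$-cell with boundary $\Sigma_k$. Both $X$ and $\C^d\setminus\{0\}$ have the homotopy type of the $(2d-1)$-sphere, so a mapping into either of them from the boundary of a cell of dimension at most $2d-1$ extends to the cell. We first extend $f$ to $D$. Then $H$ is prescribed on the whole boundary of the $(2k+1)$-cell $D\times[0,1]$, and we extend it to this cell.

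Each point of $\Sigma_{k+1}\setminus\Sigma_k$ is uniquely of the form $ux$ with $|u|=1$ and $x\in D$, so \eqref{equivariant} defines $f$ and $H$ on $\Sigma_{k+1}$. They are continuous because $(u,x)\mapsto ux$ is a quotient mapping from $\{|u|=1\}\times D$ onto $\Sigma_{k+1}$. Since $\pi$ is complex linear, $H$ still joins $\pi\circ f$ to the inclusion. This completes the induction.

For $k=d$ we obtain $1=\deg(\pi\circ f)=\deg(\pi\circ\psi)\cdot\deg(\psi^{-1}\circ f)$.
\end{proof}

\section{Rigidity of analytic sets which are Lipschitz regular at infinity}

\begin{theorem}[Sampaio \cite{Sampaio:2023}]\label{main}
Every entire complex analytic set $Z\subset\C^n$ of pure dimension $d$ which is Lipschitz regular at infinity is a complex affine subspace.
\end{theorem}

\begin{proof}
Let $\phi\colon\R^k\setminus K_1\to Z\setminus K_2$ be bi-Lipschitz. Comparing dimensions near a smooth point of $Z\setminus K_2$ gives $k=2d$. Identify $\R^k$ with $\C^d$, rescale it so that $K_1\subset B_1$, and redefine $\phi$ on $B_1$ by $\phi(sx)=s\phi(x)$ for $x\in S_1$ and $0\leq s<1$. Now $\phi\colon\C^d\to\C^n$ is Lipschitz, say with constant $\lambda$, and $\phi(0)=0$. It restricts to a bi-Lipschitz homeomorphism from $U=\{\|x\|>1\}$ onto $Z\setminus K$, where $K\subset Z$ is compact.

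By the Arzel\`a--Ascoli theorem, there is an increasing sequence $t_j\to+\infty$, with $t_j>1$, such that the mappings $\phi_j(x)=\phi(t_jx)/t_j$ converge locally uniformly. The limit $\psi\colon\C^d\to\C^n$ is a bi-Lipschitz embedding with $\psi(0)=0$. Its image $C$ satisfies
\begin{equation}\label{limit}
C=\{v\in\C^n;\ v=\lim z_j/t_j\mbox{ for some sequence }z_j\in Z\}.
\end{equation}
Indeed, both sides contain $0$, and $\phi(t_jx)\in Z$ for $x\neq0$ and large $j$. Conversely, if $z_j/t_j\to v\neq0$, then for large $j$ we have $z_j=\phi(t_jx_j)$ with $t_jx_j\in U$. The $x_j$ are bounded because $(\phi|_U)^{-1}$ is Lipschitz, and $v=\psi(x)$ for any limit point $x$ of them.

\begin{claim}\label{generic}
There is a complex linear surjection $\pi\colon\C^n\to\C^d$ such that $\|\pi\circ\psi\|>2$ on $S_1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{generic}]
For small $\delta>0$, the set $\psi(S_1)$ is covered by $O(\delta^{1-2d})$ balls of radius $\delta$ with centres $v\in\psi(S_1)$. If a linear mapping $\pi$ of norm at most $1$ has a zero in such a ball, then $\|\pi(v)\|\leq\delta$. Since the centres stay away from $0$, this confines $\pi$ to a set of Lebesgue measure $O(\delta^{2d})$, uniformly in $v$. The total measure is $O(\delta)$, so almost every $\pi$ has no zero on $\psi(S_1)$. Choose a surjective one and multiply it by a large constant.
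\end{proof}

Put $m=|\deg(\pi\circ\psi|_{S_1})|$ and
$$
Z_j=Z\setminus\phi(\{\|x\|>t_j\}),\qquad W_j=Z_j\cap\pi^{-1}(B_{t_j}).
$$
The sets $Z_j$ are compact, and the sets $W_j$ increase to $Z$. After discarding finitely many indices, we may assume that $W_j\neq\emptyset$, that $\|w\|\leq\lambda t_j$ for $w\in W_j$, that $B_{t_j}$ contains the compact set $L=\pi(K\cup\phi(\overline B_1))$, and that $\|\pi\circ\phi_j-\pi\circ\psi\|<1$ on $S_1$. The last condition and a linear homotopy give
\begin{equation}\label{boundary}
\|\pi\circ\phi\|>t_j\ \mbox{ on }S_{t_j}\qquad\mbox{and}\qquad|\deg(\pi\circ\phi|_{S_{t_j}})|=m.
\end{equation}

\begin{claim}\label{sheets}
For each $j$, $\pi\colon W_j\to B_{t_j}$ is a branched covering with exactly $m$ sheets. In particular, $m\geq1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{sheets}]
By \eqref{boundary}, $W_j$ is obtained from $Z\cap\pi^{-1}(B_{t_j})$ by removing the closed set $\phi(\{\|x\|\geq t_j\})$, so it is open in $Z$. Since $Z_j$ is compact, $W_j$ is closed in $\pi^{-1}(B_{t_j})$ and $\pi\colon W_j\to B_{t_j}$ is proper. Thus Proposition \ref{cover} applies. Let $\sigma_j\subset B_{t_j}$ be the analytic set that it provides.

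The set $E=U\cap\phi^{-1}({\rm Sing}\,Z)$ is closed in $U$, and $\mathcal H^{2d-1}(E)=0$ because $(\phi|_U)^{-1}$ is Lipschitz. Hence $U\setminus E$ is connected. As a homeomorphism from $U\setminus E$ onto a complex manifold, $\phi$ therefore preserves the orientation everywhere or reverses it everywhere.

Take $y\in B_{t_j}\setminus(\sigma_j\cup L)$. The solutions of $\pi(\phi(x))=y$ in $B_{t_j}$ lie in $U\setminus E$, and $\phi$ maps them bijectively onto $W_j\cap\pi^{-1}(y)$. At the points of this fibre $\pi|_Z$ is locally biholomorphic, so it preserves the orientation. All the solutions thus have the same sign in the count of Subsection \ref{degree}, and by \eqref{boundary} there are $m$ of them.
\end{proof}

Let $\mathcal P$ be the space of homogeneous polynomials of degree $m$ in auxiliary variables $\xi_1,\dots,\xi_n$, with any norm.

\begin{claim}\label{equation}
There are a complex polynomial mapping $F\colon\C^n\to\mathcal P$ of degree at most $m$ and a constant $c>0$ such that
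$$
F=0\ \mbox{ on }Z\qquad\mbox{and}\qquad\|F(z)\|\geq c\,\dist(z,Z)^m\ \mbox{ for all }z\in\C^n.
$$
\end{claim}

\begin{proof}[Proof of Claim \ref{equation}]
For $v\in\C^n$ write $\ell_v=v_1\xi_1+\dots+v_n\xi_n$. For $z\in\pi^{-1}(B_{t_j}\setminus\sigma_j)$ define
$$
F_j(z)=\prod_{w\in W_j,\ \pi(w)=\pi(z)}\ell_{z-w}.
$$
By Claim \ref{sheets}, this is a holomorphic mapping with values in $\mathcal P$, and it vanishes when $z\in W_j$. A product of non-zero linear forms is non-zero. By compactness, the norm of a product of $m$ forms $\ell_v$ with $\|v\|=1$ therefore lies between two positive constants $c$ and $c'$. Hence
$$
c\,\dist(z,Z)^m\leq\|F_j(z)\|\leq c'(\|z\|+\lambda t_j)^m.
$$
By Riemann's extension theorem, $F_j$ extends holomorphically to $\pi^{-1}(B_{t_j})$. By density, the extension satisfies the same inequalities and vanishes on $W_j$.

If $i>j$ and $y\in B_{t_j}\setminus(\sigma_i\cup\sigma_j)$, the fibre of $W_j$ over $y$ is contained in that of $W_i$, and both have $m$ points. So $F_i$ extends $F_j$, and the $F_j$ glue to an entire mapping $F$ with the two stated properties. On the ball of radius $t_j/\|\pi\|$ about $0$ we have $\|F\|=O(t_j^m)$. Letting $j\to\infty$ in Cauchy's estimates, we see that all Taylor coefficients of $F$ of order greater than $m$ vanish.
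\end{proof}

\begin{claim}\label{one}
$m=1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{one}]
Let $G$ be the homogeneous part of degree $m$ of $F$, so that $t_j^{-m}F(t_jv)\to G(v)$ locally uniformly. If $v=\lim z_j/t_j$ with $z_j\in Z$, then $G(v)=\lim t_j^{-m}F(z_j)=0$. Conversely, if $G(v)=0$, then $\dist(t_jv,Z)/t_j\to0$ by Claim \ref{equation}. In view of \eqref{limit}, this says that $C=G^{-1}(0)$. Hence $C$ is invariant under multiplication by complex numbers.

If $v\in C\setminus\{0\}$, then $\|\psi^{-1}(sv)\|$ varies continuously from $0$ to $+\infty$ as $s$ does. So a positive multiple of $v$ lies in $\psi(S_1)$, and $\pi(v)\neq0$ by Claim \ref{generic}. Lemma \ref{circle}, applied to $X=C\setminus\{0\}$, gives $m=1$.
\end{proof}

By Claims \ref{equation} and \ref{one}, the closed set $Z$ is the zero set of the complex affine mapping $F$.
\end{proof}

The graph of a Lipschitz mapping defined on $\C^d$ is bi-Lipschitz homeomorphic to $\C^d$. If it is analytic, it therefore has pure dimension $d$, and we recover the complex form of Moser's theorem.

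\begin{corollary}[\cite{Sampaio:2023}]
A Lipschitz mapping $\C^d\to\C^n$ whose graph is a complex analytic set is affine.
\end{corollary}

\end{document}
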